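# Obstructions to chains in algebraic lattices: the Chakir–Pouzet conjecture and its ordinal threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakir and Pouzet proved that the presence of a chain of type $I(\alpha)$ in an algebraic lattice is detected by a list of at most $2^{|\alpha|}$ semilattices of compact elements. They conjectured that a finite list suffices when $\alpha$ is countable. We disprove this and show that their bound is attained. The least ordinal with no finite list is exactly $\omega^{\omega\cdot2}$. We prove the conjecture for all countable chains that are non-scattered or have finite Hausdorff rank. In particular, scattered algebraic lattices are characterized by exactly four obstructions, one of which is new.

## 1. Introduction

A *semilattice* is a join-semilattice with a least element. An *embedding* is an injective map preserving binary joins. Every algebraic lattice $L$ is isomorphic to the lattice $J(P)$ of ideals of the semilattice $P=K(L)$ of its compact elements.

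For a chain $\alpha$, let $I(\alpha)$ be its chain of initial segments. Let $\mathbb J_\alpha$ be the class of semilattices $P$ such that $J(P)$ contains a chain of type $I(\alpha)$. A *basis* is a set $\mathbb B\subseteq\mathbb J_\alpha$ such that every member of $\mathbb J_\alpha$ contains a copy of a member of $\mathbb B$. Write $\operatorname{ob}(\alpha)$ for the least size of a basis.

Let $\eta$ be the order type of $\mathbb Q$. A poset is *scattered* if it has no chain of type $\eta$. Let $D$ be the set of dyadic rationals in $[0,1)$, and let $|b|$ be the least $n\ge0$ with $2^nb\in\mathbb Z$. The semilattice called $\underline\Omega(\eta)$ in [2, 4] is
$$\Omega=\{(b,n)\in D\times\mathbb N: n\ge |b|\},$$
with the product order.

### Previous results

For posets and order embeddings, Pouzet and Zaguia [7] found a finite list of obstructions for every countable indecomposable $\alpha$. For semilattices, the best results I know of are these.

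* Chakir and Pouzet proved $\operatorname{ob}(\alpha)\le2^{|\alpha|}$ and conjectured that $\operatorname{ob}(\alpha)$ is finite for countable $\alpha$ [2, 4].
* They found finite bases for $\alpha\le\omega\cdot2$ [2, Chapter 2] and for $\alpha=\omega^*$ [5].
* They asked whether $1+\eta$, $[\omega]^{<\omega}$ and $\Omega$ form a basis for $\eta$ [4, Question 2]. Scatteredness was characterized for modular algebraic lattices in [3]. Adaricheva and Pouzet [1] characterized it for algebraic convex geometries of finite semilattice dimension, and recorded the general problem as open.

### New results

Call $Q\in\mathbb J_\alpha$ *minimal* if it embeds in every member of $\mathbb J_\alpha$ that embeds in it.

**Theorem 1.** For every countably infinite ordinal $\xi$,
$$\operatorname{ob}(\omega^{\xi+\omega})\ge\aleph_0\qquad\text{and}\qquad \operatorname{ob}(\omega^{\xi+\omega+1})=2^{\aleph_0}.$$
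Moreover, some member of $\mathbb J_{\omega^{\xi+\omega+1}}$ contains no minimal member.

The last assertion answers negatively another question in the introduction of [2].

**Theorem 2.** There is an explicit semilattice $T$ such that an algebraic lattice $L$ is scattered if and only if none of
$$1+\eta,\qquad[\omega]^{<\omega},\qquad\Omega,\qquad T$$
embeds in $K(L)$. None of these four embeds in another. Hence $\operatorname{ob}(\alpha)=4$ for every countable non-scattered chain $\alpha$.

**Theorem 3.** The number $\operatorname{ob}(\alpha)$ is finite if

* (a) $\alpha$ has finite Hausdorff rank, that is, it embeds in a finite lexicographic power of $\mathbb Z$; or
* (b) $\alpha$ is an ordinal less than $\omega^{\omega\cdot2}$.

By Theorems 1 and 3, **the least ordinal for which the conjecture fails is $\omega^{\omega\cdot2}$.** By comparison, finiteness of big Ramsey degrees already fails at $\omega^\omega$ [6]. We do not classify all countable scattered chains that have a finite basis.

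## 2. Conventions

For an ideal $I$, write $I\vee x$ for the ideal generated by $I\cup\{x\}$. A family in $P$ is *independent* if no member lies below a finite join of other members. An infinite independent family generates a semilattice containing $[\omega]^{<\omega}$.

A family $(x_a)_{a\in\alpha}$ is *triangular* if no $x_a$ lies below a finite, possibly empty, join of elements $x_b$ with $b<a$. As observed in [4],

> $P\in\mathbb J_\alpha$ if and only if $P$ has a triangular family of type $\alpha$.

Indeed, given an order embedding $f:I(\alpha)\to J(P)$, choose $x_a\in f(\{b:b\le a\})\setminus f(\{b:b<a\})$. Conversely, send an initial segment $S$ to the ideal generated by the $x_a$ with $a\in S$.

In particular, $\mathbb J_\alpha=\mathbb J_\beta$ if $\alpha$ and $\beta$ are *equimorphic*, meaning that each embeds in the other.

## 3. Proof of Theorem 1

Put $\delta=\omega^\xi$, $\gamma=\omega^\omega$ and $\alpha=\delta\gamma=\omega^{\xi+\omega}$. For $q<\gamma$, *cell $q$* is the interval $[\delta q,\delta(q+1))$. Let $\pi(a)$ be the index of the cell containing $a$. Fix an injection $h:\alpha\to\mathbb N$. Since $\gamma\subseteq\alpha$, it is also defined on indices of cells.

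### 3.1. The semilattices $P_m$

Each $X\subseteq\alpha$ defines a digraph on $\gamma$. There is an arrow $q\to q'$ if $q'<q$ and some *witness* $c\in X$ satisfies
$$\pi(c)\ge q,\qquad h(c)\ge h(q').$$
The *sources* are the ordinals $\omega^k$ with $k<\omega$. For $m\ge1$, call $q$ *$m$-active for $X$* if a path with at least one and at most $m$ arrows leads from a source to $q$.

Call $X$ *$m$-closed* if $b\in X$ whenever $a\in X$, $h(b)\le h(a)$, and one of the following holds:

* (i) $b\le a$;
* (ii) $\pi(b)=\pi(a)$, and this index is $m$-active for $X$.

Rule (i) alone defines the initial segments of a sierpinskisation, as used in [4]. Both rules are monotone and finitary, so they define an algebraic closure operator $\operatorname{cl}_m$.

**Lemma 4.**

1. The sets $X$ and $\operatorname{cl}_mX$ define the same digraph.
2. Finite sets have finite closures, and initial segments of $\alpha$ are closed.
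3. If $\lambda<\alpha$, $X\setminus\lambda$ is finite, and $\pi(\lambda)$ is not $m$-active for $X$, then $\operatorname{cl}_mX\setminus\lambda$ is finite.
4. Every closed set is the union of a finite set and an ordinal that is zero or a limit. Hence the order type $\operatorname{otp}X$ is a strictly increasing function of the closed set $X$.

*Proof.* A rule adds $b$ only when some point $a$ already present has $\pi(a)\ge\pi(b)$ and $h(a)\ge h(b)$. This gives (1) and the finiteness in (2). If $q$ is active for an initial segment, that segment meets a later cell and so contains cell $q$. This completes (2).

For (3), choose $n$ with $X\subseteq\lambda\cup\{a:h(a)\le n\}$. By (1), rule (ii) is never applied in cell $\pi(\lambda)$. Thus neither rule leads out of this set.

For (4), let $b$ be the least point outside $X$, if there is one. By rule (i), every $a\in X$ above $b$ has $h(a)<h(b)$. ∎

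Let $P_m$ be the semilattice of finite $m$-closed sets. Then $J(P_m)$ is isomorphic to the lattice of all $m$-closed sets. By (2) and (4),
$$P_m\in\mathbb J_\alpha\setminus\mathbb J_{\alpha+1}.$$

**Proposition 5.** If $m<m'$, no member of $\mathbb J_\alpha$ embeds in both $P_m$ and $P_{m'}$.

*Proof.* Suppose $e:Q\to P_m$ and $e':Q\to P_{m'}$ are embeddings, and $(J_t)_{t<\alpha}$ is a strictly increasing sequence of ideals of $Q$. We construct a path of length $m+1$ under $e'$ while preventing shorter paths under $e$.

The map $J\mapsto e[J]=\bigcup_{x\in J}e(x)$ is an order embedding of $J(Q)$ into the closed sets. Put
$$X_t=e[J_t],\qquad g(t)=\pi(\operatorname{otp}X_t),$$
and define $X'_t$ and $g'(t)$ from $e'$ in the same way. By Lemma 4(4),
$$t\le\operatorname{otp}X_t<\alpha,\qquad \operatorname{otp}X_{t+\beta}\ge\operatorname{otp}X_t+\beta. \tag{1}$$
Thus $g$ is nondecreasing and $g(t+\delta)>g(t)$. The set $X_t$ contains all cells before $g(t)$, and only finitely many points in cells after $g(t)$. The same statements hold for $e'$. In particular, $e'[Q]=\alpha$.

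An interval $U=[s,t]$ has *rank $r$* if $t=s+\delta\omega^r$. Put $H(U)=[g(s),g(t)]$. If $U$ has rank $r+1$, it contains infinitely many consecutive intervals of rank $r$, on whose endpoints both $g$ and $g'$ increase strictly. Consequently:

* (S1) $U$ contains an interval $V$ of rank $r$ with $g'(\max V)+1<g'(\max U)$.
* (S2) For finite $E\subseteq\gamma$, $U$ contains an interval $V$ of rank $r$ with $H(V)\cap E=\emptyset$.

*Construction.* We choose nested intervals $U_j=[s_j,t_j]$ of rank $2(m-j)$, for $0\le j\le m$. Write $Q_0=Q$ and $Q_{j+1}=J_{t_j}$. We also choose $q_j>g'(t_j)$ such that cell $q_j$ is contained in $e'[Q_j]$, and elements $z_j\in Q_j$.

A bounded subset of $\gamma$ contains finitely many sources. So (S2) gives $U_0$ such that $H(U_0)$ contains no source. Let $q_0$ be a source above $g'(t_0)$.

Given $U_j$ and $q_j$ with $j<m$, use (S1) to choose $V\subseteq U_j$ of rank one less, and $q_{j+1}$ with
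$$g'(\max V)<q_{j+1}<g'(t_j).$$
Cell $q_j$ is infinite, so we can choose $z_j\in Q_j$ such that $e'(z_j)$ contains a witness for $q_j\to q_{j+1}$. Let $n_j$ bound $h$ on the finite set
$$\{c\in X_{t_j}\cup e(z_0)\cup\dots\cup e(z_j):\pi(c)>g(t_j)\}.\tag{2}$$
By (S2), choose $U_{j+1}\subseteq V$ such that $h>n_j$ throughout $H(U_{j+1})$.

The last interval $U_m$ has type greater than $\omega^\omega$, whereas $g'$ maps it into $\omega^k$ for some finite $k$. So some fibre of $g'$ in $U_m$ has type greater than $\omega^2$. Choose $[r,r+\omega2]\subseteq U_m$ on which $g'$ has a constant value $q_{m+1}$; then $q_{m+1}<q_m$. Choose $z_m\in Q_m$ such that $e'(z_m)$ contains a witness for $q_m\to q_{m+1}$. Put
$$s=r+\omega,\qquad t=r+\omega2,\qquad z=z_0\vee\dots\vee z_m.$$

*Under $e'$.* By (1), $X'_s$ contains infinitely many points of cell $q_{m+1}$. The path $q_0\to\dots\to q_{m+1}$ makes $q_{m+1}$ $m'$-active for $e'[J_s\vee z]$. This closed set therefore contains that whole cell and all earlier cells. Hence it contains all but finitely many points of $X'_t$. So there is $y\in J_t$ with
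$$J_t\subseteq J_s\vee z\vee y.\tag{3}$$

*Under $e$.* Let $Y=X_s\cup e(y)\cup e(z_0)\cup\dots\cup e(z_m)$. We claim that, for $j\le m$, the digraph of $Y$ has no path of length $j$ from a source to $H(U_j)$.

This holds for $j=0$. Suppose it holds for some $j<m$, and that $p_0\to\dots\to p_{j+1}$ leads from a source to $H(U_{j+1})$. Since $p_j>p_{j+1}\in H(U_j)$ and $p_j\notin H(U_j)$, we have $p_j>g(t_j)$. The ideal $J_{t_j}$ contains $J_s$, $y$ and $z_{j+1},\dots,z_m$. So a witness for the last arrow belongs to the set (2). Then $h(p_{j+1})\le n_j$, a contradiction. This proves the claim.

Since $g(s)$ lies in every $H(U_j)$, it is not $m$-active for $Y$. Apply Lemma 4(3) with $\lambda=\operatorname{otp}X_s$. By (3), $X_t\subseteq\operatorname{cl}_mY$, so $\operatorname{otp}X_t<\operatorname{otp}X_s+\omega$. This contradicts (1). ∎

Every basis has a member inside each $P_m$. Hence $\operatorname{ob}(\alpha)\ge\aleph_0$.

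### 3.2. Continuum many obstructions

For an infinite set $A$ of positive integers, let $R_A$ be the ordinal sum $\sum_{m\in A}P_m$. Concatenating triangular families shows that $R_A\in\mathbb J_{\alpha\omega}$.

**Claim.** If some $Q\in\mathbb J_{\alpha\omega}$ embeds in both $R_A$ and $R_B$, then $A\cap B$ is infinite.

Let $(x_a)_{a<\alpha\omega}$ be triangular in $Q$. Let $\mu(a)\in A$ index the summand containing the image of $x_a$. Triangularity makes $\mu$ nondecreasing. It is unbounded because $P_m\notin\mathbb J_{\alpha+1}$. On each interval $[\alpha n,\alpha(n+1))$ it is bounded, so it has a constant value $\mu_n$ on a tail. Define $\nu_n\in B$ in the same way.

A common tail has type $\alpha$. If $a_0$ is its first point, the finite joins of members of that tail that include $x_{a_0}$ form a semilattice in $\mathbb J_\alpha$. It embeds in both $P_{\mu_n}$ and $P_{\nu_n}$. Thus $\mu_n=\nu_n$ for all $n$, which proves the claim.

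There are $2^{\aleph_0}$ infinite sets of positive integers with pairwise finite intersections. Hence $\operatorname{ob}(\alpha\omega)\ge2^{\aleph_0}$, and equality follows from the Chakir–Pouzet bound.

Finally, let $Q\in\mathbb J_{\alpha\omega}$ be contained in $R_A$, with its least element in the summand $P_{m_0}$. Split $\{\mu_n:n<\omega\}$ into disjoint infinite sets $A_0,A_1$. The tails with $\mu_n\in A_i$ generate a subsemilattice of $Q$ that lies in $\mathbb J_{\alpha\omega}$ and embeds in $R_{A_i\cup\{m_0\}}$. By the claim, $Q$ cannot embed in both of these subsemilattices. So $Q$ is not minimal, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

### 4.1. The fourth obstruction

For $b\in D$ put $b^+=b+2^{-|b|}$. If $b\ne0$, also put $b^-=b-2^{-|b|}$. Call $b$ a *truncation* of $r\in D$ if $b\le r<b^+$. The truncations of $r$ are the partial sums $0=r_0<\dots<r_k=r$ of its binary expansion. They satisfy $r_{i+1}^-=r_i$ and $|r_i|\le|r|$.

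Put $D_n=\{b:|b|\le n\}$. *Column $c$* is the set of points of $\Omega$ with first coordinate $c$.

Call $X\subseteq\Omega$ *closed* if it is a down-set and
$$b^-<c<b,\quad (b,|b|)\in X,\quad (b^-,n)\in X,\quad n\ge|c|\quad\Longrightarrow\quad(c,n)\in X.\tag{4}$$
Principal down-sets are closed, so finite sets have finite closures.

**Let $T$ be the semilattice of finite closed sets, ordered by inclusion.**

The principal down-sets of the points $(b,|b|)$ form a triangular family, so $T\in\mathbb J_\eta$. Clearly $1+\eta$, $[\omega]^{<\omega}$ and $\Omega$ also belong to $\mathbb J_\eta$.

**Lemma 6.** Let $r$ be the last column met by $X\in T$. If $(c,n)\in\Omega\setminus X$ and $c\le r$, then $n>|r|$ and $(b,n)\notin X$ for some truncation $b\le c$ of $r$.

*Proof.* Since $(r,|r|)\in X$, we have $n>|r|$. If $c$ is a truncation of $r$, take $b=c$. Otherwise $r_i<c<r_{i+1}$ for some $i$. Since $(r_{i+1},|r_{i+1}|)\in X$, rule (4) gives $(r_i,n)\notin X$. ∎

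### 4.2. The four semilattices form a basis

Let $P\in\mathbb J_\eta$ have no infinite independent family. Fix strictly increasing ideals $(I_t)_{t\in\mathbb R}$. Say that $x$ *spans* $[s,t]$ if $I_t\subseteq I_s\vee x$. It then spans every subinterval as well.

Call $s$ *good* if, for every $u>s$, some element of $I_u$ spans an interval $[s,t]$ with $s<t<u$.

**Lemma 7.** The good points are dense in $\mathbb R$.

*Proof.* First, every interval $(r,u)$ contains a nondegenerate closed interval spanned by an element of $I_u$. This is the separating-chain argument of [5]. If it failed, we could take $u>t_0>t_1>\dots>r$ and choose
$$x_n\in I_{t_n}\setminus(I_{t_{n+1}}\vee x_0\vee\dots\vee x_{n-1}),$$
obtaining an infinite independent family.

Apply this repeatedly, starting in any given interval. We get nested intervals
$$(r_n,u_n)\supset[s_n,t_n]\supset(r_{n+1},u_{n+1})$$
with lengths tending to zero, such that an element of $I_{u_n}$ spans $[s_n,t_n]$. Their common point is good. ∎

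**Case A: there are $t<v$ such that, whenever $t<s<u<v$, some element of $I_u$ spans $[t,s]$.**

Choose disjoint nondegenerate intervals $[s_b,u_b]\subset(t,v)$, for $b\in D$, ordered like $D$. Choose $z_b\in I_{u_b}$ spanning $[t,s_b]$, and put $I=I_t$. Since $I_{s_b}\subseteq I\vee z_b\subseteq I_{u_b}$, the ideals $I\vee z_b$ increase strictly with $b$.

Suppose some $i\vee z_b$, with $i\in I$, is an upper bound of $I$. For $c\ge b$, the ideal $I\vee z_c$ is then generated by $i\vee z_b\vee z_c$. So $1+\eta$ embeds in $P$.

Otherwise, choose an increasing sequence $i_n\in I$ such that
$$z_b\le i_n\vee z_c\quad(b<c\text{ in }D_n),\qquad i_{n+1}\not\le i_n\vee z_b\quad(b\in D_n).$$
By the first condition, $(b,n)\mapsto z_b\vee i_n$ preserves joins. The image of $(b,n)$ determines $I\vee z_b$, hence $b$. By the second condition it also determines $n$. So $\Omega$ embeds in $P$.

**Case B: whenever $t<v$, there are $t<s<u<v$ such that no element of $I_u$ spans $[t,s]$.**

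By increasing $s$ slightly, we may always take it to be good. We construct reals $t_b<s_b<u_b$ and elements $z_b\in I_{t_b}$, for $b\in D$, such that:

* (a) $s_b$ is good, and no element of $I_{u_b}$ spans $[t_b,s_b]$;
* (b) $s_c<t_b$ for $c<b$, and $s_c<u_b$ for $b\le c<b^+$;
* (c) $z_b$ spans $[s_{b^-},s_c]$ whenever $b^-<c<b$.

Choose $t_0,s_0,u_0$ satisfying (a), put $z_0=0$, and assign the window $[s_0,u_0)$ to $[0,1)$. Suppose a dyadic interval with left endpoint $a$ and midpoint $b$ has window $[s_a,v)$. Then $b^-=a$. Choose $t_b\in(s_a,v)$. Since $s_a$ is good, some $z_b\in I_{t_b}$ spans an interval $[s_a,v']$ with $s_a<v'<t_b$. Choose $s_b<u_b$ in $(t_b,v)$ satisfying (a). Assign the window $[s_a,v')$ to the left half and $[s_b,u_b)$ to the right half. The nesting of the windows gives (b) and (c).

Next we choose $y_{b,n}\in I_{s_b}$, for $(b,n)\in\Omega$, such that:

* (d) $y$ is order-preserving, and $y_{b,n}\ge z_b$;
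* (e) $y_{b,n}\notin I_{t_b}$, and $y_{b,n}\notin I_{t_b}\vee y_{r,n-1}$ whenever $b\le r<b^+$ and $|r|<n$;
* (f) $y_{c,n}\le y_{b^-,n}\vee z_b$ whenever $b^-<c<b$ and $n\ge|c|$.

Note that $b^-<c<b$ implies $|b|<|c|$. At stage $n$, choose elements $p_a\in I_{s_a}$ for $a\in D_n$, in *decreasing* order of $a$, with the following requirements:

* $p_a\ge z_a$, and $p_a\ge y_{a,n-1}$ if the latter is defined;
* $p_a$ avoids the finitely many ideals that (e) requires $y_{a,n}$ to avoid;
* $p_c\le p_a\vee z_b$ for all $b,c\in D_n$ with $a=b^-<c<b$.

By (a)–(c), each single requirement can be met in $I_{s_a}$. Each is preserved when $p_a$ increases, so they can be met together. Then $y_{b,n}=\bigvee\{p_a:a\in D_n,\ a\le b\}$ satisfies (d)–(f).

For $X\in T$ put $\varphi(X)=\bigvee_{(b,n)\in X}y_{b,n}$. By (d) and (f), the set $\{(b,n):y_{b,n}\le p\}$ is closed for every $p\in P$. Hence $\varphi$ preserves joins.

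For injectivity, we show that $(c,n)\notin X$ implies $y_{c,n}\not\le\varphi(X)$. If $X$ meets only columns before $c$, then $\varphi(X)\in I_{t_c}$, and (e) applies. Otherwise take $r$ and $b$ from Lemma 6. Every $(a,k)\in X$ with $a\ge b$ has $k<n$. Therefore
$$\varphi(X)\in I_{t_b}\vee y_{r,n-1}.$$
By (e), this ideal omits $y_{b,n}$, and hence omits $y_{c,n}$. So $T$ embeds in $P$.

### 4.3. None of the four embeds in another

Only $1+\eta$ is a chain, and only it has infinite principal ideals. So it remains to compare the other three.

**The semilattice $[\omega]^{<\omega}$ embeds in neither $\Omega$ nor $T$.** As a subsemilattice of a product of two chains, $\Omega$ has no independent triple. Suppose $(X_n)$ is an infinite independent family in $T$, and let $r_n$ be the last column of $X_n$. We may assume that $(r_n)$ is strictly increasing or nonincreasing.

In the first case $|r_n|\to\infty$, so $X_0\subseteq X_n$ for large $n$. In the second, all the sets $X_0\vee X_n$ have last column $r_0$. By Lemma 6, inclusion between them is decided on the finitely many columns that are truncations of $r_0$. Dickson's lemma gives $0<n<k$ with $X_n\subseteq X_0\vee X_k$. Both conclusions contradict independence.

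**Neither $\Omega$ nor $T$ embeds in $[\omega]^{<\omega}$.** Lemma 7 applies to both, so some $x$ spans an interval $[s,t]$ with $s<t$. In a union-closed family of finite sets, this makes $\bigcup I_t\setminus\bigcup I_s$ finite. That is impossible, since the sets $\bigcup I_r$ are distinct.

**The semilattice $T$ does not embed in $\Omega$.** The set
$$W(a,n)=\{(c,k)\in\Omega: c<a,\text{ or } c<a^+\text{ and }k\le n\}$$
is closed, because $b^-<a<b$ implies $a^+\le b$. Fix $k$ and consider the points $(1-2^{-i},2k-i)$ for $0\le i\le k$. The set $W(1-2^{-i},2k-i-1)$ contains all of them except the $i$th. Thus $T$ has independent families of every finite size.

**The semilattice $\Omega$ does not embed in $T$.** In an infinite closed set $Y$, each column is finite or full. The full columns form a nonempty initial segment of $D$; let $s(Y)$ be its supremum. Rule (4) gives:

> (O) If $Y$ meets column $r$, $a\neq0$ is a truncation of $r$, and column $a^-$ is full, then $s(Y)\ge a$.

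Suppose $Y$ meets a column $r>s(Y)$, and let $a$ be the least truncation of $r$ above $s(Y)$. By (O), column $a^-\le s(Y)$ is finite, so $Y$ has finitely many points in columns $\ge a^-$. Consequently, every infinite closed $Y$ either consists of all columns $\le s(Y)$, or has finitely many points in columns $\ge s(Y)$. In particular, $s$ cannot be constant on a chain of type $\eta$.

Now suppose $e:\Omega\to T$ is an embedding. The infinite closed sets $Z_b=\bigcup_ne(b,n)$ increase strictly with $b$. Hence so do the numbers $\sigma_b=s(Z_b)$.

Fix $b>0$. The set $Z_b$ is the closure of $G=Z_0\cup e(b,|b|)$. This set $G$ has finitely many points in columns above $\sigma_0$, and at least one because $\sigma_b>\sigma_0$. Let $r$ be its last column, and let $a$ be the least truncation of $r$ above $\sigma_0$. For large $n$ we have $G\subseteq W(a,n)$, so $\sigma_b\le a$. Since $a^-\le\sigma_0<\sigma_b$, (O) gives $\sigma_b\ge a$.

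Thus every $\sigma_b$ with $b>0$ belongs to the nonincreasing sequence $(\lfloor2^k\sigma_0\rfloor+1)2^{-k}$, $k\in\mathbb N$. This is a contradiction.

No member of $\mathbb J_\eta$ embeds in two of the four semilattices, since it contains one of them. So $\operatorname{ob}(\eta)=4$. Every countable non-scattered chain is equimorphic to $\eta$, and Theorem 2 follows. ∎

**Corollary 8.** If the sizes of independent families in $K(L)$ have a finite bound, then $L$ is scattered if and only if neither $1+\eta$ nor $\Omega$ embeds in $K(L)$.

This extends the result of [1] quoted in the introduction.

## 5. Proof of Theorem 3

Both parts follow one scheme. Start with a triangular family $(x_a)$ of type $\alpha$ in $P$. We construct another such family $(y_a)$ and a *table*, taken from a finite set depending only on $\alpha$. The table will determine the truth of every inequality
$$y_a\le\bigvee_{c\in F}y_c\qquad(F\text{ finite}).\tag{$*$}$$
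These truth values determine the semilattice generated by $(y_a)$ up to isomorphism. So only finitely many semilattices arise.

The *order pattern* of a list of numbers records all equalities and inequalities between its terms. Ramsey's theorem controls joins of bounded length. The work is to reduce $(*)$ to such joins.

### 5.1. Finite Hausdorff rank

We use a standard normal form. Put $\mathcal H_0=\{1\}$. Obtain $\mathcal H_{d+1}$ by adding to $\mathcal H_d$ the chains $(\sum S)\omega$ and $(\sum S)\omega^*$, for each nonempty $S\subseteq\mathcal H_d$ summed in a fixed order. Each $\mathcal H_d$ is finite. An infinite sequence from $\mathcal H_d$ has a tail in which every term recurs infinitely often. By induction, every subset of $\mathbb Z^d$ is therefore equimorphic to a finite sum of members of $\mathcal H_d$.

So we may assume that $\alpha$ is given by a term built from $1$ using $+$, $\cdot\,\omega$ and $\cdot\,\omega^*$. An element is specified by an occurrence of $1$ and its *coordinates*: one natural number for each enclosing multiplication, outermost first. In the same way, an occurrence of a multiplication, with coordinates for the enclosing ones, specifies an interval $B$ called a *block*. It is the increasing or decreasing sum of intervals $B_0,B_1,\dots$.

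A *piece* is an element or an interval $B_j$. It is specified by its coordinates and one of finitely many shapes. For a piece $S$, let $w(S,n)$ be the join of all $x_b$ such that $b$ lies in or below $S$ and all coordinates of $b$ are at most $n$.

Put $[\omega]^{<\omega}$ in the basis, so that we may assume $P$ has no infinite independent family. Let $K\ge2$ be a constant depending only on the term, specified below. By Ramsey's theorem, there is an infinite $M\subseteq\mathbb N$ on which the truth of
$$w(S_0,n_0)\le w(S_1,n_1)\vee\dots\vee w(S_k,n_k),\qquad k\le K,$$
depends only on the shapes and the order pattern of the numbers involved. These truth values form the table. From now on, write $j$ for the $j$th element of $M$.

Let $B$ be a decreasing block, and take $j_0<n_0<j_1<n_1<\cdots$ above its coordinates. The family $w(B_{j_i},n_i)$, $i\ge1$, is not independent. So for some $r>i\ge1$,
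$$w(B_{j_i},n_i)\le w(B_{j_0},n_{i-1})\vee w(B_{j_{i+1}},n_r).$$
By homogeneity,
$$w(B_{j'},n')\le w(B_j,n)\vee w(B_{j''},n'')\tag{5}$$
whenever $j<n<j'<n'<j''<n''$ all exceed the coordinates of $B$.

Put $\ell=2K+6$. Independently of $P$, fix pairwise disjoint infinite sets $N_B$ of positive multiples of $\ell$, with $N_B$ above the coordinates of $B$. Also fix distinct positive multiples $n_a$ of $\ell$ outside these sets, with $n_a$ above the coordinates of $a$. The elements $a$ such that $a\in B_j$ always implies $j\in N_B$ form a copy $A$ of $\alpha$. The family $y_a=w(a,n_a)$, $a\in A$, is triangular.

Consider $(*)$. Call $c\in F$ *near* if all its coordinates are coordinates of $a$. For any other $c$, let $j_c$ be its first coordinate that is not a coordinate of $a$. Let $B(c)$ be the block in which that coordinate is chosen. The numbers of near elements and of blocks $B(c)$ are bounded in terms of the term.

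For each decreasing block $B$ that occurs, put $j_B=\min j_c$ and $n_B=\max n_c$, over the $c$ with $B(c)=B$. The *anchors* are these numbers, the coordinates of $a$, the number $n_a$, and the $n_c$ for near $c$.

Partition the $c$ with $B(c)$ increasing according to $B(c)$ and the positions of $j_c,n_c$ among the anchors. Neither $j_c$ nor $n_c$ is an anchor. For a class $G$, with block $B(G)$, put $j_G=\max_Gj_c$ and $n_G=\max_Gn_c$. Then $(*)$ implies
$$y_a\le\bigvee_{c\text{ near}}y_c\ \vee\ \bigvee_Bw(B_{j_B},n_B)\ \vee\ \bigvee_Gw(B(G)_{j_G},n_G).\tag{6}$$
The number of joinands is bounded in terms of the term alone. Take $K$ to be such a bound.

Conversely, assume (6). Replace each $j_B$ by $j_B+3$ and each $n_B$ by $n_B-2$. Move the numbers $j_G,n_G$ down, preserving their order, to $r+4,r+5,\dots$, where $r$ is the nearest anchor below them, or $0$ if there is none. The order pattern is unchanged, so the inequality remains true.

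The new joinand for $G$ lies below $y_c$ for every $c\in G$. For a decreasing block $B$, choose $c,c'$ attaining $j=j_B$ and $n=n_B$. By (5),
$$w(B_{j+3},n-2)\le w(B_{j+1},j+2)\vee w(B_{n-1},n)\le y_c\vee y_{c'}.$$
Thus $(*)$ is equivalent to (6), which the table decides. This proves (a).

### 5.2. Ordinals below $\omega^{\omega\cdot2}$

Write $\alpha$ as a finite sum of ordinals $\omega^k$ and $\omega^{\omega+k}$, with $k$ finite. A *head* is a sequence $u=(p;u_1,\dots,u_d)$, where $p$ names a summand and the *entries* $u_i$ are natural numbers.

* For a summand $\omega^k$, take $d=k$ and $N(u)=0$.
* For a summand $\omega^{\omega+k}$, take $d=k+1$ and $N(u)=u_d$.

Since $\sum_N\omega^N=\omega^\omega$, the *words* $uv$ with $v\in\mathbb N^{N(u)}$, ordered lexicographically, have type $\alpha$.

For a prefix $s$ of a word, let $w(s,n)$ be the join of all $x_b$ such that $b$ extends or lexicographically precedes $s$ and has entries at most $n$. This join is finite. It is monotone in $n$, in the last entry of $s$, and in every entry of $s$ when $s$ is a head.

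**Tests and codes.** Let $K$ be a constant depending only on $\alpha$, specified below. A *test* is an inequality
$$w(uv_1\dots v_N,v_{N+1})\le\bigvee_{l=1}^kw(s_l,n_l),\qquad k\le K,\quad N=N(u).$$
Here $v_0<v_1<\dots<v_{N+1}$, where $v_0$ is the largest entry of $u$, or $-1$ if there is none. Each $s_l$ is either a head, or a prefix $uv_1\dots v_jt$ of *depth* $j<N$.

The *parameters* are the $n_l$, the entries of the heads $s_l$, and the last entries $t$. We require that none of them is among $v_1,\dots,v_{N+1}$. A parameter is *low* if it is at most $v_0$. Otherwise it lies in *slot $j$* for some $j$, meaning between $v_j$ and $v_{j+1}$, where $v_{N+2}=\infty$.

The *code* of a test is obtained by forgetting $v_1,\dots,v_{N+1}$ and replacing each parameter that is not low by its slot. It consists of two parts.

* A *form*, from a finite set. This records the summands involved, the kind of each $s_l$, and which parameters are low, in slot $0$, or in slot $N+1$.
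* A bounded list of *code numbers*: the entries of $u$, the low parameters, the depths, and the remaining slots.

**First application of Ramsey's theorem.** There is an infinite set $M$ of positive integers such that, for tests with entries and parameters in $M$, truth depends only on the code.

To see this, choose the elements of $M$ successively from a shrinking infinite set. For a given $v_0$, there are finitely many choices of $u$, form, depths and low parameters. So at the start, and after each choice, Ramsey's theorem lets us make truth depend only on these data and the order pattern of the later numbers.

The order of parameters within a slot is then irrelevant. Indeed, replace the parameters in each slot first by their minimum and then by their maximum. The two resulting tests have the same order pattern, and the original right side lies between their right sides.

**Second application.** There is an infinite $M'\subseteq M$ such that the truth of a code with numbers in $M'$ depends only on its form and order pattern. Here codes of no test are declared false. These truth values form the table.

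Let $M''$ consist of the $\ell$th, $2\ell$th, … elements of $M'$, where $\ell\ge2$ exceeds the length of every list of code numbers.

**A copy of $\alpha$.** Independently of $P$, enumerate all nonempty prefixes of words in type $\omega$, each after its own prefixes and its smaller siblings. Define their images in this order. A symbol $p$ is its own image. Any other image extends the image of the parent, using *new* numbers, meaning the least unused elements of $M''$:

* For a head $u$ in a summand $\omega^{\omega+k}$, with $N(u)=e$, take new numbers $i_0<\dots<i_e$. Append $i_e$, which completes the image head. Then append $i_0$ further new numbers. Call $i_0,\dots,i_{e-1}$ the *levels* of the image head.
* For a prefix extending such a head by $j\ge1$ entries, append $i_j-i_{j-1}$ new numbers.
* For any other prefix, append one new number.

Whenever an image word $a$ is completed, immediately take one more new number $n_a$. The image words form a copy $A$ of $\alpha$, and $y_a=w(a,n_a)$ is triangular.

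Fix $a=uv_1\dots v_N\in A$ and put $v_{N+1}=n_a$. The construction has the following properties.

1. Every number in $M''\setminus\{v_1,\dots,v_{N+1}\}$ is low, or its slot is $0$, $N+1$ or a level of $u$. All levels of $u$ compare in the same way with the entries of $u$. No level is an entry of a word in $A$ or a number $n_c$.
2. If $c\in A$ has a different head, neither $n_c$ nor an entry of that head is among $v_1,\dots,v_{N+1}$. The last entry of that head, if there is one, is not an entry of $u$.
3. If $c\ne a$ has head $u$, it begins with $uv_1\dots v_jt$, where $j$ is a level and $t>v_j$. Neither $t$ nor $n_c$ is among the $v_i$. Call this the *splitting prefix* of $c$.

**Reduction of $(*)$ to a test.** If some $c\in F$ has $c\ge a$ and $n_c\ge n_a$, then $(*)$ holds. Assume there is no such $c$.

Let $F_0$ and $F_1$ consist of the members of $F$ with head $u$ and with $n_c<n_a$ and $n_c>n_a$, respectively. All members of $F_1$ precede $a$. The *anchors* are the entries of $u$ and, if $\max F_0$ exists and exceeds $a$, the depth $i$ of its splitting prefix.

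Call two numbers of $M''\setminus\{v_1,\dots,v_{N+1}\}$ *alike* if one of the following holds:

* both lie in slot $0$, or both lie in slot $N+1$;
* both are low and compare in the same way with every anchor;
* their slots are levels that compare in the same way with every anchor.

Partition $F\setminus(F_0\cup F_1)$ according to the summand and the likeness classes of the head entries and of $n_c$. Add $F_0$ and $F_1$ as classes when they are nonempty. The number of classes is bounded in terms of $\alpha$ alone. Take $K$ to be such a bound.

For each class $G$, put $c_G=\max G$ and $n_G=\max_{c\in G}n_c$. If $G$ is $F_0$ or $F_1$, let $s_G$ be the splitting prefix of $c_G$. Otherwise let $s_G$ be the entrywise maximum of the heads in $G$. Then $(*)$ implies the test
$$y_a\le\bigvee_Gw(s_G,n_G).\tag{7}$$
Each parameter of $w(s_G,n_G)$ is alike to the corresponding number belonging to $c_G$. For $G=F_0$, this holds because the slots of $n_G$ and $n_{c_G}$ are levels, and both exceed $i$ when $i$ is defined. The other cases are immediate.

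Conversely, assume (7). Keep the anchors fixed. Within each gap determined by the anchors, move the other code numbers, in order, to the first elements of $M'$ in that gap. They now precede all elements of $M''$ in the gap. The new code is still true.

Realize this code as a test with left side $y_a$, using the least element of $M$ above $v_j$ for each parameter in slot $j$. Each new parameter is at most every number alike to the old one. The inequality is strict unless the old parameter was an entry of $u$.

In particular, the new value of $n_G$ is at most $n_{c_G}$. We check that the new prefix $s_G$ precedes $c_G$ or equals the word $c_G$.

* Suppose $s_G$ is a head. It is entrywise at most the head of $c_G$, and strictly smaller in the last entry by property 2. If it has no entries, it is the word $c_G$.
* Suppose $s_G$ is a splitting prefix whose depth is unchanged. Then its last entry has strictly decreased.
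* Suppose its depth has decreased from $j$ to $j'$. Then $j$ was not an anchor, so $c_G<a$ and the old last entry was in slot $j$. The new last entry is therefore in slot $j'$. It is smaller than $v_{j'+1}$, the corresponding entry of $c_G$.

Thus each new joinand lies below $y_{c_G}$, and $(*)$ follows.

We have shown that $(*)$ is equivalent to (7). New numbers were assigned in the order of the fixed enumeration. Hence the case distinctions above, and the form and order pattern of the code of (7), depend only on the preimages of $a$ and $F$, and not on $P$. The table therefore decides $(*)$. This proves (b) and completes the proof of Theorem 3. ∎
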